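\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\im}{\operatorname{Im}}

\title{Integrability and non-integrability\\ of Beltrami flows on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which eigenfields of the curl operator on a flat three-dimensional torus have a non-constant first integral that is meromorphic on the complexified torus. This happens exactly when the field is invariant under the translations in some direction, that is, when its frequencies lie in a plane. The result holds for every lattice, every non-zero eigenvalue and every choice of amplitudes. The proof is based on the resonances at some fixed points that the flow has at infinity, one for each frequency.
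\end{abstract}

\noindent {\sl 2020 Mathematics Subject Classification:} \texttt{37J30, 34M35, 76B03}

\noindent {\sl Keywords:} Beltrami fields, steady Euler flows, meromorphic first integrals, resonances, Newton polytopes.

\section{Introduction and main results}

Beltrami fields are the non-zero solutions of $\curl u=\lambda u$, with $\lambda\ne0$ a constant. They are steady Euler flows whose Bernoulli function is constant, and so gives no information on the streamlines. Arnold \cite{A} suggested that these streamlines can be as intricate as the orbits of a mechanical system with two degrees of freedom. They have since been studied by numerical methods (\cite{D,H,ZSC}), perturbation theory (\cite{LV,SL,Z87}), monodromy and differential Galois theory (\cite{MP,Z96,Z03}), contact topology (\cite{EG}) and probability (\cite{EPR}).

The problem considered here is to decide which Beltrami fields on a flat torus have a first integral. As these fields preserve volume, one first integral is enough to integrate them by quadratures. The question is classical for the lowest eigenvalue of the cubic torus, which gives the ABC flows
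\begin{equation}\label{abc}
u=(A\sin z+C\cos y,\ B\sin x+A\cos z,\ C\sin y+B\cos x).
\end{equation}
The Painlev\'e analysis of Dombre et al.\ \cite{D} suggested that they are integrable only when $ABC=0$. Ziglin proved non-integrability when one parameter is small \cite{Z87} and in cases with equal parameters \cite{Z96,Z03}. Maciejewski and Przybylska \cite{MP} excluded meromorphic first integrals on the complex torus when $A^2=B^2$ and $ABC\ne0$. Regular $\mathcal C^1$ integrals near certain periodic orbits are studied in \cite{LV,SL}.

Much less is known for higher eigenvalues, where the number of parameters is unbounded. Enciso, Peralta-Salas and Romaniega \cite{EPR} proved that a random Beltrami field on the cubic torus has horseshoes with probability tending to one as the eigenvalue grows along an admissible sequence. This does not decide the question for a given field or a given eigenvalue.

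We solve the problem for all eigenvalues and all flat tori, in the class of first integrals that are meromorphic on the complex torus.

\subsection{Notations and definitions}

Let $\Lambda\subset\R^3$ be a lattice and $\Lambda^*=\{m\in\R^3: m\cdot\Lambda\subset2\pi\Z\}$. The dot always denotes the complex {\it bilinear} product. Let $u$ be a real Beltrami field on $\R^3/\Lambda$. After a similarity, which may reverse the orientation, we can assume that $\lambda=1$. Then
\begin{equation}\label{u}
u(x)=\sum_{m\in S}c_m\,h_m\,e^{im\cdot x},\qquad c_m\ne0,\quad h_m\neq0,\quad i\,m\times h_m=h_m,
\end{equation}
where $S=-S$ is a finite set of unit vectors of $\Lambda^*$, called the {\it spectrum} of $u$. The vector $h_m$ is a multiple of $e_1+ie_2$, where $(e_1,e_2,m)$ is a positive orthonormal basis. Hence $h_m\cdot h_m=0$, the vector $h_{-m}$ is a multiple of $\overline{h_m}$, and a real vector $\mu$ satisfies $\mu\cdot h_m=0$ only when it is parallel to $m$. We write
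\[
[m,l]:=m\cdot h_l,\qquad a_m(x):=c_me^{im\cdot x}.
\]
Along the orbits of $u$, the {\it amplitudes} $a_m$ solve the Lotka--Volterra system
\begin{equation}\label{lv}
\dot a_m=i\,a_m\sum_{l\in S}[m,l]\,a_l,\qquad m\in S.
\end{equation}

The field $u$ is holomorphic on the {\it complex torus} $\T=\C^3/\Lambda$. For $R>0$ set $\T_R=\{x\in\T:|\im x|<R\}$. A {\it meromorphic first integral} on $\T$, or on $\T_R$, is a meromorphic function $F$ on that set with $u\cdot\nabla F=0$. No condition is imposed on its growth.

When $S$ spans $\R^3$ we denote its convex hull by $\Pi$. The origin is interior to $\Pi$ and every point of $S$ is a vertex. The {\it area} of a face will mean the area of its radial projection on the unit sphere.

\subsection{Main results}

\begin{teo}\label{main}
Let $u$ be a Beltrami field on a flat three-dimensional torus, with spectrum $S$.
\begin{enumerate}[(i)]
\item If $S$ is orthogonal to a real vector $n\ne0$, then $\psi=u\cdot n$ is a non-constant first integral, and every meromorphic first integral $F$ on $\T$ satisfies $dF\wedge d\psi=0$.
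\item If $S$ spans $\R^3$, then every meromorphic first integral on $\T$ is constant. In fact, there exists $R=R(u)$ such that every meromorphic first integral on $\T_R$ is constant.
\end{enumerate}
\end{teo}

\noindent{\bf Planar spectrum.} These are the fields that are invariant under the translations in some direction. The integral $\psi$ is classical. By Theorem~\ref{main}, in each eigenspace the meromorphically integrable fields form a finite union of linear subspaces, one for each plane spanned by frequencies.

\vspace{0.2cm}

\noindent{\bf Non-planar spectrum.} No genericity, smallness or symmetry of the amplitudes is assumed. The simplest example is \eqref{abc} with $ABC\ne0$. Another one is the hexagonal flow of \cite{ZSC},
\[
u=(\phi_y+\varepsilon\sin z,\ -\phi_x+\varepsilon\cos z,\ \phi),\qquad \phi=\sum_{j=0}^2\cos\Big(x\cos\frac{2\pi j}3+y\sin\frac{2\pi j}3\Big),
\]
for every $\varepsilon\ne0$. On the real torus, item (ii) excludes the non-constant first integrals that are quotients of trigonometric polynomials, and those whose Fourier coefficients are $O(e^{-R|m|})$. It does not exclude real-analytic integrals with a narrower strip of analyticity.

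\subsection{Main tools}

The starting point is an idea that Cima, Gasull and Ma\~nosa \cite{CGM} used for periodic Lyness recurrences. Following Poincar\'e, they show that the lowest order terms of a meromorphic first integral at a fixed point must be resonant; see \cite{FGZ} for higher dimensions. Area preservation makes this condition empty at the interior fixed points. So they apply it on the boundary of the phase space, and then compare the conditions obtained at several such points.

The same scheme is available here. System \eqref{lv} is homogeneous, so it defines a foliation of the projective space of $\C^S$. For each $k\in S$, the $k$-th coordinate point is singular for this foliation. It is the limit of the points $x=-i\rho k$ of $\T$ as $\rho\to+\infty$, and its eigenvalues are $i(m-k)\cdot h_k$, $m\ne k$. Therefore a monomial $e^{i\mu\cdot x}$ is resonant there only when $\mu$ is parallel to $k$. This leaves room for just one first integral that is meromorphic at that point. Our first tool says that this integral exists, and that it also controls the first integrals with an essential singularity at infinity, to which the argument of \cite{CGM} does not apply.

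\begin{teo}\label{vertex}
For each $k\in S$ there are an open set $\Omega_k\subset\T$, which contains $-i\rho k$ for all large $\rho$, and a holomorphic first integral $J_k$ on $\Omega_k$ with $dJ_k\ne0$, having the following property. If $R$ is large enough, every meromorphic first integral $F$ on $\T_R$ satisfies $dF\wedge dJ_k=0$ on $\Omega_k\cap\T_R$.
\end{teo}

The second tool compares $J_k$ and $J_{k'}$ when $kk'$ is an edge of $\Pi$. For $k'\ne\pm k$ set
\begin{equation}\label{const}
\alpha_m=\frac{[m,k']}{[k,k']},\qquad \beta_m=\frac{[m,k]}{[k',k]},\qquad N_m=[k,m]\,\alpha_m+[k',m]\,\beta_m,
\end{equation}
and, when $k,k',m$ are linearly independent,
\[
G_m=N_m\,\frac{\Gamma(\alpha_m)\Gamma(\beta_m)}{\Gamma(\alpha_m+\beta_m+1)}.
\]

\begin{teo}\label{edge}
Assume that $S$ spans $\R^3$. Let $kk'$ be an edge of a face of $\Pi$. Among the remaining vertices of this face, let $\mathcal N$ be the set of those closest to the line $kk'$. Fix $x_0\in\C^3$ such that
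\begin{equation}\label{x0}
[k',k]\,a_k(x_0)+[k,k']\,a_{k'}(x_0)=0.
\end{equation}
If $R$ is large enough and $u$ has a non-constant meromorphic first integral on $\T_R$, then
\begin{equation}\label{obs}
\sum_{m\in\mathcal N}a_m(x_0)\,G_m=0.
\end{equation}
\end{teo}

The sum \eqref{obs} is a Poincar\'e--Melnikov integral, in which the distance to infinity acts as the small parameter. Two other ingredients have precedents. The convex hull of the spectrum was used by Kozlov and Treshchev \cite{KT} for Hamiltonians with trigonometric potentials, and by Kishimoto and Yoneda \cite{KY} for Euler flows with finitely many modes. The tori constructed in Proposition~\ref{tori} are in the spirit of Moser's persistence theorem for pseudo-holomorphic curves \cite{M}. No result of these three papers is needed.

Section~\ref{pre} contains three elementary lemmas, and Theorems~\ref{vertex} and~\ref{edge} are proved in Section~\ref{tools}. Items (i) and (ii) of Theorem~\ref{main} are proved in Sections~\ref{planar} and~\ref{nonplanar}, respectively.

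\section{Preliminary results}\label{pre}

We begin with the constants \eqref{const}. Notice that they do not change when $h_k$ and $h_{k'}$ are rescaled.

\begin{lem}\label{nonzero}
Let $k,k',m\in S$ be linearly independent. Then $\alpha_m$ and $\beta_m$ are not real, $N_m\ne0$, and
\begin{equation}\label{sum}
\alpha_m+\beta_m=\frac{m\cdot(k+k')}{1+k\cdot k'}.
\end{equation}
If the spherical triangle with vertices $k,k',m$ has area less than $\pi$, then $G_m\ne0$.
\end{lem}

\begin{proof}
Take a positive orthonormal basis in which $k=(p,q,0)$ and $k'=(p,-q,0)$, with $p,q>0$. We can choose $h_k=(iq,-ip,1)$ and $h_{k'}=(-iq,-ip,1)$. Then $[k',k]=-[k,k']=2ipq$ and
\[
\alpha_m=\frac{m_1}{2p}+\frac{m_2}{2q}+\frac{i\,m_3}{2pq},\qquad
\beta_m=\frac{m_1}{2p}-\frac{m_2}{2q}-\frac{i\,m_3}{2pq}.
\]
These numbers are not real, because $m_3\ne0$. Their sum is $m_1/p$, which gives \eqref{sum}. Write $h_m=(\eta_1,\eta_2,\eta_3)$. Using $m\cdot h_m=0$ we get
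\[
N_m=m_1\eta_1+m_2\eta_2+\frac{i\,m_3\eta_2}{p}=m_3\Big(\frac{i\eta_2}p-\eta_3\Big).
\]
If $N_m=0$ then $\eta_2=-ip\eta_3$, and $h_m\cdot h_m=0$ gives $\eta_1=\pm iq\eta_3$. So $h_m$ is a multiple of $h_k$ or of $h_{k'}$. This forces $m\in\{\pm k,\pm k'\}$, a contradiction.

The area $\sigma\in(0,2\pi)$ of the triangle satisfies the classical formula (see \cite{E})
\[
\cot\frac\sigma2=\frac{1+k\cdot k'+m\cdot k+m\cdot k'}{|\det(k,k',m)|}.
\]
Hence $\sigma<\pi$ implies $\alpha_m+\beta_m+1>0$, and then $G_m\ne0$.
\end{proof}

The condition on the area cannot be dropped: for three vertices of a regular tetrahedron, $\alpha_m+\beta_m=-1$ and $G_m=0$.

\begin{lem}\label{beta}
Let $\alpha,\beta\in\C\setminus\Z$ and $P,Q\in\C$. The equation
\begin{equation}\label{ode}
t(1-t)f'+\big(\alpha(1-t)-\beta t\big)f+Pt+Q(1-t)=0
\end{equation}
has a unique solution $f^0$ holomorphic at $t=0$ and a unique solution $f^1$ holomorphic at $t=1$. For $0<t<1$,
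\[
t^\alpha(1-t)^\beta\big(f^1(t)-f^0(t)\big)=(P\alpha+Q\beta)\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta+1)}.
\]
\end{lem}

\begin{proof}
The equation reads $\big(t^\alpha(1-t)^\beta f\big)'=-b(t)$, with $b(t)=t^{\alpha-1}(1-t)^{\beta-1}(Pt+Q(1-t))$. Uniqueness holds because $t^{-\alpha}(1-t)^{-\beta}$ is holomorphic neither at $0$ nor at $1$. Expanding $b(t)=\sum_{n\geq0} b_nt^{\alpha-1+n}$, we find
\[
f^0(t)=-(1-t)^{-\beta}\sum_{n\ge0}\frac{b_nt^n}{\alpha+n},\qquad |t|<1,
\]
and there is a similar formula for $f^1$. So both sides of the claimed identity are holomorphic in $(\alpha,\beta)$ on the connected set $(\C\setminus\Z)^2$. When $\alpha$ and $\beta$ have positive real parts, the left-hand side equals $\int_0^1b(t)\,dt$, and the identity follows from Euler's Beta integral.
\end{proof}

\begin{lem}\label{face}
If $S$ spans $\R^3$, then $\Pi$ has a face with at most five vertices and area less than $\pi$.
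\end{lem}

\begin{proof}
Call a face large if its area is at least $\pi$. Large faces come in opposite pairs, and the total area is $4\pi$. If there were two such pairs, they would be all the faces of $\Pi$. This is impossible, since two pairs of parallel planes do not bound a polytope. So at most two faces are large.

Let $r_f$ be the number of vertices of the face $f$. Since each vertex lies on at least three edges, Euler's formula gives $\sum_f(6-r_f)\ge12$. The large faces contribute at most $6$ to this sum. Hence some other face has $r_f\le5$.
\end{proof}

\section{Proof of the main tools}\label{tools}

For $a\in\C^S$ and $x\in\C^3$ set
\[
u_a(x)=\sum_{m\in S}a_mh_me^{im\cdot x},\qquad (\tau_xa)_m=a_me^{im\cdot x}.
\]
Then $\curl u_a=u_a$ and $u_{\tau_xa}=u_a(\,\cdot+x)$. The vector field \eqref{lv} at $a$ is the derivative at $x=0$ of $x\mapsto\tau_xa$ in the direction $u_a(0)$.

Fix $k\in S$ and let $k^\perp\subset\R^3$ be its orthogonal plane. Since $k\in\Lambda^*$, the group $\Lambda\cap k^\perp$ has rank two, and $T_k=k^\perp/(\Lambda\cap k^\perp)$ is a real torus. When $a_k\ne0$ we write $y=(a_m/a_k)_{m\ne k}$, and $\|y\|$ denotes the maximum norm.

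\begin{propo}\label{tori}
There are a function $U_k$, holomorphic near $y=0$ and with $U_k(0)=1$, and functions $g_y\in\mathcal C^1(T_k,\C)$, with $g_y(0)=0$ and tending to $0$ in $\mathcal C^1$ as $y\to0$, such that the following holds for small $y$. The function $I_k(a)=a_kU_k(y)$ is a first integral of \eqref{lv}, and
\begin{equation}\label{inv}
I_k(\tau_{X+g_y(X)k}\,a)=I_k(a)\qquad\mbox{for all } X\in T_k.
\end{equation}
\end{propo}

\begin{proof}
For $j=0,1$, let $W^j$ be the Banach algebra of the functions $\sum_\mu f_\mu e^{i\mu\cdot X}$ on $T_k$ with $\sum_\mu(1+|\mu|)^j|f_\mu|<\infty$. For $g\in W^1$ define
\[
E(g,y)(X)=a_k^{-1}\,u_a\big(X+g(X)k\big)\cdot\big(\nabla g(X)-k\big).
\]
This is a holomorphic map with values in $W^0$. It vanishes exactly when $u_a$ lies in the complex span of the tangent planes to the graph $X\mapsto X+g(X)k$.

Up to a constant factor, $E(g,y)\,dX$ is the pull-back to the graph of the $2$-form $\iota_{u_a}(dx_1\wedge dx_2\wedge dx_3)$. This form equals $d(u_a\cdot dx)$, because $\curl u_a=u_a$. By Stokes' theorem, $E(g,y)$ has zero mean for all $g$ and $y$.

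We have $E(g,0)=e^{ig}\,h_k\cdot\nabla g$. So $E(0,0)=0$, and the derivative with respect to $g$ at $(0,0)$ is $h_k\cdot\nabla$. It multiplies the Fourier coefficient of index $\mu\in k^\perp$ by $i\,h_k\cdot\mu$, whose modulus is a fixed positive multiple of $|\mu|$. Thus it is an isomorphism from $\{g\in W^1:g(0)=0\}$ onto the functions of $W^0$ with zero mean. By the implicit function theorem, for small $y$ there is a unique small solution $g_y$ of $E(g,y)=0$ with $g_y(0)=0$. It is holomorphic in $y$, and $g_0=0$. Define
\[
U_k(y)=\exp\big(i\langle g_y\rangle\big),
\]
where $\langle\cdot\rangle$ is the mean over $T_k$.

Take $X_0\in T_k$ and put $\tilde a=\tau_{X_0+g_y(X_0)k}\,a$. The corresponding $\tilde y$ is also small. The function $X\mapsto g_y(X+X_0)-g_y(X_0)$ is small, vanishes at $0$ and solves the equation for $\tilde y$, so it equals $g_{\tilde y}$. Since $\tilde a_k=a_ke^{ig_y(X_0)}$, we obtain \eqref{inv}.

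Differentiating \eqref{inv} at $X=0$, we see that the differential at $x=0$ of the holomorphic function $x\mapsto I_k(\tau_xa)$ vanishes on the tangent plane to the graph. Hence it vanishes on its complex span, which contains $u_a(0)$. Therefore $I_k$ is a first integral of \eqref{lv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vertex}]
Let $J_k(x)=I_k(a(x))$ and $\Omega_k=\{x\in\T:\|y(x)\|<\varepsilon\}$, with $\varepsilon>0$ small. This set contains $-i\rho k$ for large $\rho$, because $m\cdot k<1$ for $m\ne k$. It is defined by convex conditions on $\im x$, so $\Omega_k\cap\T_R$ is connected. Through each $x\in\Omega_k$ passes the real torus
\[
\mathcal T_k(x)=\{x+X+g_{y(x)}(X)k:\ X\in T_k\},
\]
on which $J_k$ is constant, by \eqref{inv}. As $\varepsilon\to0$, and uniformly on these tori, $g_{y(x)}$ tends to $0$, $d\log J_k$ tends to $ik\cdot dx$, $u/a_k$ tends to $h_k$, and the tangent planes tend to $k^\perp$. Notice that $k^\perp\cap\C h_k=\{0\}$. So we can fix $\varepsilon$ such that, on all these tori, $|g_{y(x)}|<1$, $dJ_k\ne0$, $u\ne0$, and the real tangent plane meets $\C u$ only at $0$.

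Near a point of $\mathcal T_k(x)$ take holomorphic coordinates $(s,J_k,\theta)$ in which $u=\partial_s$. Then $\theta$ restricts to a local $\mathcal C^1$ diffeomorphism from $\mathcal T_k(x)$ to $\C$. Two such functions $\theta$ are holomorphically related on a level set of $J_k$. Hence these charts make $\mathcal T_k(x)$ a compact connected Riemann surface, to which every local holomorphic first integral restricts holomorphically.

For small $\varepsilon$, the orientation of this surface is the one given by the isomorphism $k^\perp\to(k^\perp\otimes\C)/\C h_k$, that is, by the map $X\mapsto h_k\cdot X$ from $k^\perp$ to $\C$. Now $T_{-k}=T_k$, and $h_{-k}$ is a multiple of $\overline{h_k}$. So the tori associated with $k$ and with $-k$ induce {\it opposite} orientations on $T_k$.

Let $R$ be so large that $\Omega_k$ and $\Omega_{-k}$ both meet $\T_{R-1}$. Let $F$ be a meromorphic first integral on $\T_R$, with polar divisor $Z$. Choose $x\in\Omega_k\cap\T_{R-1}$ and $x'\in\Omega_{-k}\cap\T_{R-1}$ outside $Z$. The tori $\mathcal T=\mathcal T_k(x)$ and $\mathcal T'=\mathcal T_{-k}(x')$ lie in $\T_R$, and both are homotopic there to the real subtorus $T_k$. Hence their homology classes are opposite, and the intersection numbers satisfy
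\[
Z\cdot\mathcal T+Z\cdot\mathcal T'=0.
\]
In the above coordinates $F$ does not depend on $s$, so $Z$ has local equations that are first integrals. Their restrictions to $\mathcal T$ are holomorphic, and they do not vanish identically because $\mathcal T$ is connected and $x\notin Z$. Thus $Z\cdot\mathcal T\ge0$, with equality only if $Z\cap\mathcal T=\emptyset$. The same holds for $\mathcal T'$. We conclude that $Z$ does not meet $\mathcal T$.

Consequently $F$ is holomorphic on the compact Riemann surface $\mathcal T$, and so it is constant there. The tangent plane to $\mathcal T$ at $x$ spans $\ker dJ_k$ over $\C$, whence $dF\wedge dJ_k=0$ at $x$. As $x$ ranges over a non-empty open set, the equality holds on all of $\Omega_k\cap\T_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edge}]
Rescale $h_k$ and $h_{k'}$, and inversely $c_k$ and $c_{k'}$, so that $[k,k']=1$ and $[k',k]=-1$. This multiplies $J_k$ and $J_{k'}$ by constants and affects neither \eqref{x0} nor \eqref{obs}. Condition \eqref{x0} becomes $a_k(x_0)=a_{k'}(x_0)$. The plane of a face does not contain the origin, so $k,k',m$ are linearly independent for $m\in\mathcal N$.

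\smallskip
\noindent{\it Step 1: continuation along the edge.} Let $S'=S\setminus\{k,k'\}$ and introduce the coordinates
\[
H=a_k+a_{k'},\qquad t=a_k/H,\qquad w_m=a_m/H\quad(m\in S').
\]
System \eqref{lv} gives
\begin{equation}\label{sys}
\begin{aligned}
\dot H&=iH\sum_{m\in S'}\big([k,m]\,t+[k',m](1-t)\big)\,a_m,\\
\dot t&=iH\big(t(1-t)+O(w)\big),\\
\dot a_m&=iHa_m\big(\alpha_m(1-t)-\beta_mt+O(w)\big),
\end{aligned}
\end{equation}
where $O(w)$ stands for polynomials in $(t,w)$ that vanish at $w=0$.

Near $(t,w)=(1,0)$ we have $I_k=HV^1(t,w)$, and near $(t,w)=(0,0)$ we have $I_{k'}=HV^0(t,w)$. The functions $V^j$ are holomorphic and equal to $1$ at these points. Fix $\delta>0$ so small that, for $w=0$, the values $1-\delta\le t\le1$ satisfy the inequalities that define $\Omega_k$, and the values $0\le t\le\delta$ satisfy those that define $\Omega_{k'}$.

The segment $\{\delta\le t\le1-\delta,\ w=0\}$ is tangent to the flow, and near it $t$ can be taken as the independent variable. The right-hand sides of the resulting equations for $\log H$ and $w$ do not involve $H$. So both integrals extend along the flow and keep the form $HV^j$. Here $V^0$ and $V^1$ are holomorphic on $D\times\{\|w\|<r\}$, for some $r>0$ and some thin open rectangle $D\subset\C\setminus\{0,1\}$ around $[\delta,1-\delta]$.

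On $w=0$ the function $H$ is itself a first integral, so $V^j(t,0)=1$. Write
\[
V^j=1+\sum_{m\in S'}f^j_m(t)\,w_m+O(\|w\|^2),\qquad j=0,1.
\]
Differentiate $HV^j=H+\sum_m f_m^j(t)a_m+\cdots$ along \eqref{sys} and collect the terms linear in $a_m$. We find that $f^j_m$ solves \eqref{ode} with $(\alpha,\beta,P,Q)=(\alpha_m,\beta_m,[k,m],[k',m])$. Moreover $f_m^j$ is holomorphic at $t=j$. By Lemmas~\ref{nonzero} and~\ref{beta},
\begin{equation}\label{jump}
f^1_m(1/2)-f^0_m(1/2)=2^{\alpha_m+\beta_m}G_m\qquad\mbox{for } m\in\mathcal N.
\end{equation}

\noindent{\it Step 2: the two integrals are dependent.} Put $\nu=k-k'$ and consider the points
\[
x=x_0+\zeta-\frac{i\,\nu}{|\nu|^2}\log\frac t{1-t},\qquad t\in D,\quad\zeta\in\nu^\perp\otimes\C.
\]
At such a point $a_k/a_{k'}=t/(1-t)$, in agreement with the previous meaning of $t$. Also, $w_m$ is $e^{i(m-k)\cdot\zeta}$ times a bounded function of $t$. Since $kk'$ is an edge of $\Pi$, the convex open set
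\[
\mathcal K=\{\zeta:\ (m-k)\cdot\im\zeta>L\ \mbox{ for all } m\in S'\}
\]
is non-empty for every $L$. For large $L$, the vector $w$ is as small as we wish on $D\times\mathcal K$. So $J^0=HV^0$ and $J^1=HV^1$ are holomorphic on $D\times\mathcal K$. For $t$ near $1-\delta$ we have $x\in\Omega_k$ and $J^1=J_k$, while for $t$ near $\delta$ we have $x\in\Omega_{k'}$ and $J^0=J_{k'}$.

Fix a bounded ball $\mathcal B\subset\mathcal K$. Take $R$ so large that Theorem~\ref{vertex} applies and $D\times\mathcal B$ is mapped into $\T_R$. Let $F$ be a non-constant meromorphic first integral on $\T_R$. By Theorem~\ref{vertex} and analytic continuation, $dF\wedge dJ^0=dF\wedge dJ^1=0$ on $D\times\mathcal B$. Hence $dJ^0\wedge dJ^1=0$ there, and so on all of $D\times\mathcal K$.

\smallskip
\noindent{\it Step 3: comparison of coefficients.} Set $t=1/2$, so that $x=x_0+\zeta$. Let $\widehat m$ be the orthogonal projection of $m-k$ on $\nu^\perp$, and let $k_0=(k+k')/2$ be that of $k$. Then $H=H(x_0)e^{ik_0\cdot\zeta}$ and $w_m=w_m(x_0)e^{i\widehat m\cdot\zeta}$. Expanding $\log V^j$ in powers of $w$ gives
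\[
\log J^j=\mbox{constant}+ik_0\cdot\zeta+\sum_\mu v^j_\mu\,e^{i\mu\cdot\zeta},
\]
where $\mu$ runs over the non-empty sums of vectors $\widehat m$, $m\in S'$. No such sum is zero, since $\mathcal K\neq\emptyset$. These exponents lie in the projection of $\Lambda^*$, which is a lattice because $\nu\in\Lambda^*$. So the above are convergent Laurent series, and coefficients can be compared.

All the points $m\in\mathcal N$ have the same projection $\widehat m=\mu_0$. We claim that the only way to write $\mu_0$ as a sum of vectors $\widehat l$ is with a single term, with $l\in\mathcal N$. Indeed, take a linear form that vanishes on $l-k$ for the vertices $l$ of the face and is positive on $l-k$ for the other points of $S$. It vanishes on $\nu$ and on $\mu_0$, so only vertices of the face can appear in the sum. For these, the vectors $\widehat l$ lie on one ray, and $|\widehat l\,|$ is the distance from $l$ to the line $kk'$. The claim follows from the definition of $\mathcal N$.

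Therefore
\[
v^j_{\mu_0}=\sum_{m\in\mathcal N}w_m(x_0)f_m^j(1/2),
\]
and the coefficient of $e^{i\mu_0\cdot\zeta}$ in $d\log J^0\wedge d\log J^1$ is a non-zero multiple of $(v^1_{\mu_0}-v^0_{\mu_0})\,k_0\wedge\mu_0$. We have $k_0\wedge\mu_0\ne0$, because $k,k',m$ are linearly independent. Thus $v^1_{\mu_0}=v^0_{\mu_0}$. By \eqref{sum}, the number $\alpha_m+\beta_m$ is the same for all $m\in\mathcal N$, so \eqref{jump} yields \eqref{obs}.
\end{proof}

\section{Integrability for planar spectra}\label{planar}

\begin{proof}[Proof of Theorem~\ref{main}.(i)]
Since $u\times\curl u=0$, we have $(u\cdot\nabla)u=\frac12\nabla(u\cdot u)$. As $u$ is invariant under the translations along $n$,
\[
u\cdot\nabla\psi=\tfrac12\,n\cdot\nabla(u\cdot u)=0.
\]
The function $\psi$ is not constant, because $h_m\cdot n\ne0$ for $m\in S$. Let $F$ be a meromorphic first integral on $\T$ and take any $k\in S$. By Theorem~\ref{vertex}, both $dF$ and $d\psi$ are proportional to $dJ_k$ on a non-empty open set. Hence $dF\wedge d\psi=0$ on $\T$.
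\end{proof}

\section{Meromorphic non-integrability for non-planar spectra}\label{nonplanar}

When $\mathcal N$ has two elements, the two terms of \eqref{obs} can cancel for special amplitudes. We show that on a rectangle this cannot happen for two consecutive sides.

\begin{propo}\label{rect}
Let $k_1k_2k_3k_4$ be a rectangular face of $\Pi$ with area less than $\pi$. Then \eqref{obs} fails for at least one of the edges $k_1k_2$ and $k_2k_3$, however the points $x_0$ satisfying \eqref{x0} are chosen.
\end{propo}

\begin{proof}
Reversing the cyclic order around $k_2$ if necessary, take a positive orthonormal basis $(e_1,e_2,e_3)$ in which
\[
k_1=(p,q,\gamma),\quad k_2=(-p,q,\gamma),\quad k_3=(-p,-q,\gamma),\quad k_4=(p,-q,\gamma),
\]
with $p,q,\gamma>0$. Here $\gamma>0$ because the origin is interior to $\Pi$. For these four vertices we can choose $h_m=e_3-\gamma m+i\,m\times e_3$. Then
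\[
[l,m]=\gamma(1-l\cdot m)+i(l_1m_2-l_2m_1)=\overline{[m,l]},
\]
and therefore
\begin{gather*}
[k_1,k_2]=[k_3,k_4]=P:=2p(\gamma p+iq),\qquad [k_2,k_3]=[k_4,k_1]=Q:=2q(\gamma q+ip),\\
[k_1,k_3]=[k_2,k_4]=\Delta:=2\gamma(p^2+q^2)=P+\overline Q=\overline P+Q.
\end{gather*}
We use the index $j$ in place of $k_j$. Since $k_1+k_3=k_2+k_4$, the function $\chi=a_2a_4/(a_1a_3)$ is a constant.

For the edge $k=k_1$, $k'=k_2$ we have $\mathcal N=\{k_3,k_4\}$ and
\[
\alpha_3=\frac{\overline Q}{P},\qquad \alpha_4=\frac{\Delta}{P}=\alpha_3+1,\qquad
\beta_4=\frac{Q}{\overline P},\qquad \beta_3=\frac{\Delta}{\overline P}=\beta_4+1,
\]
\[
N_3=N_4=\Delta\Big(\frac{\overline Q}{P}+\frac{Q}{\overline P}\Big).
\]
By Lemma~\ref{nonzero}, $G_3$ and $G_4$ are non-zero. The relation $\Gamma(z+1)=z\Gamma(z)$ gives $G_4/G_3=\alpha_3/\beta_4$. Condition \eqref{x0} reads $\overline Pa_1+Pa_2=0$, so $a_4/a_3=\chi\,a_1/a_2=-\chi P/\overline P$ at $x_0$. Thus \eqref{obs} is equivalent to
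\[
\chi=Q/\overline Q.
\]
Shifting the indices by one exchanges $P$ and $Q$ and replaces $\chi$ by $1/\chi$. So, for the edge $k_2k_3$, equation \eqref{obs} is equivalent to $1/\chi=P/\overline P$. If both equations held, $PQ$ would be real. But
\[
\im(PQ)=4pq\gamma(p^2+q^2)\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.(ii)]
Take the face given by Lemma~\ref{face}. For each of its edges fix a point $x_0$ satisfying \eqref{x0}; it exists because $a_k/a_{k'}$ takes every non-zero value. Let $R$ be so large that Theorem~\ref{edge} applies to all these edges. Suppose that $u$ has a non-constant meromorphic first integral on $\T_R$. Then \eqref{obs} holds for every edge $kk'$ of the face.

Every triangle formed by vertices of the face has area less than $\pi$. By Lemma~\ref{nonzero}, no term of \eqref{obs} vanishes, so $\mathcal N$ cannot be a single point. The face is inscribed in a circle. Hence $\mathcal N$ consists of exactly two points, and they span a chord parallel to $kk'$. No vertex lies strictly between the two parallel lines, so these points are the other neighbours of $k$ and of $k'$. There are three cases.

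If the face is a triangle, then $\mathcal N$ is a single point, a contradiction.

If it is a quadrilateral, its opposite sides are parallel. Being inscribed in a circle, it is a rectangle. This contradicts Proposition~\ref{rect}.

If it is a pentagon, the two sides adjacent to any given side subtend equal arcs, because these arcs lie between parallel chords. Since five is odd, all the arcs are equal and the pentagon is regular. Then a diagonal and the side parallel to it are two parallel vectors of $\Lambda^*$ whose ratio is $(1+\sqrt5)/2$. This is impossible in a lattice.

So every meromorphic first integral on $\T_R$, and in particular on $\T$, is constant.
\end{proof}

\subsection*{A final remark}

The obstruction \eqref{obs} is found far from the real torus. For this reason Theorem~\ref{main} does not contain the results on real first integrals that \cite{MP,Z87,Z03} prove for special ABC flows. Whether a Beltrami field with non-planar spectrum can have a non-constant real-analytic first integral is not decided here.

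\end{document}
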